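\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\NRD}{\operatorname{NRD}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\cacc}{c^{\mathrm{acc}}}
\newcommand{\bl}{\square}
\newcommand{\lm}{\triangleright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

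\title{Irrational Exponents in CSP Non-redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-redundancy $\NRD(R,n)$ of a finite relation $R$ is the largest number of $R$-constraints on $n$ variables none of which follows from the others. It governs sparsification and streaming for constraint satisfaction problems, and it is closely tied to kernelization. Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om proved that each rational $s\ge1$ has a relation with $\NRD(R,n)=\Theta(n^s)$. No irrational exponent was known.

\smallskip
We prove the same statement for every real $s\ge1$ that can be computed to $k$ bits of precision in time $2^{o(k)}$. This includes all real algebraic numbers $s\ge1$, as well as $\log_23$, $e$ and $\pi$. Some time bound is necessary. The same numbers occur as kernelization exponents unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, and it is undecidable whether a given relation has non-redundancy $O(n^{3/2})$. The main tool is a tight information inequality whose slope is the acceptance probability of a given Turing machine.

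\smallskip
By a separate argument, we construct Boolean relations with non-redundancy $\Theta(n^{p/2})$ for every integer $p\ge2$.
\end{abstract}

\section{Introduction}

How many constraints of a constraint satisfaction problem (CSP) can be essential at once? Bessiere, Carbonnel and Katsirelos~\cite{BCK} isolated this quantity in a study of learning with queries, and named it \emph{non-redundancy}. It has since been shown to determine, up to polylogarithmic factors, the size of CSP sparsifiers~\cite{BG} and the space needed to decide satisfiability in a stream~\cite{SV}. It also matches the best kernel size in many cases~\cite{CJP,Car}.

For a relation $R\subseteq D^r$ on a finite domain, an instance of $\CSP(R)$ is non-redundant if each constraint can be violated while all the others hold. We write $\NRD(R,n)$ for the largest size of such an instance on $n$ variables. For example, equality has non-redundancy $n-1$, and the $r$-ary OR has non-redundancy $\Theta(n^r)$.

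A basic problem is to determine which growth rates occur. Brakensiek and Guruswami~\cite{BG} found a relation whose exponent lies between $1.5$ and $1.6$. The main theorem of Brakensiek, Guruswami, Jansen, Lagerkvist and Wahlstr\"om~\cite{Rich} gives the growth rate $\Theta(n^{p/q})$ for every rational $p/q\ge1$. Later work exhibited Boolean relations whose non-redundancy is $n^{3-o(1)}$ but $o(n^3)$~\cite{BGP}, and Boolean relations whose exponents lie strictly between $2$ and $3$~\cite{LDC}. To our knowledge, every exponent determined so far is rational. The possibility of an irrational exponent is raised in~\cite{Rich}, where it is noted that the known bounds for one ternary relation are consistent with $\Theta(n^{\log_23})$.

\subsection{Our Contributions}

\subsubsection{Growth Rates Beyond the Rationals}

Call a real number \emph{efficiently computable} if some algorithm, given $k$, outputs a rational within $2^{-k}$ of it in time $2^{o(k)}$. Real algebraic numbers, $\log_23$, $e$ and $\pi$ are even computable in time polynomial in $k$ (see~\cite{Ko}). Our main result extends the main theorem of~\cite{Rich} to all such numbers, and the bounds still match up to a constant factor.

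\begin{theorem}[Every efficiently computable exponent as NRD]\label{thm:main}
For every efficiently computable real $s\ge1$, there is a relation $R_s$ over a finite domain with $\NRD(R_s,n)=\Theta_s(n^s)$.
\end{theorem}

A hypothesis of this kind cannot be avoided. If $\NRD(R,n)=\Theta(n^s)$, then $s$ is computable in triply exponential time (Proposition~\ref{prop:necessary}). So the set of attainable $s$ lies between two time complexity classes. The construction also rules out an algorithmic classification of relations by their exponent.

\begin{theorem}\label{thm:undecidable}
It is undecidable whether a given finite relation $R$ has $\NRD(R,n)=O(n^{3/2})$.
\end{theorem}

The \emph{kernelization exponent} of a finite constraint language is the infimum of all $d$ such that its $n$-variable instances can be reduced in polynomial time to equisatisfiable instances with $O(n^d)$ constraints. In~\cite{Rich}, every rational $d\ge1$ is shown to be a kernelization exponent under the assumption below. That result extends as well.

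\begin{theorem}\label{thm:kernel}
Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Then every efficiently computable real $s\ge1$ is the kernelization exponent of a finite constraint language.
\end{theorem}

\subsubsection{Exact Fractional Exponents over the Boolean Domain}

The relations above have large domains. The authors of~\cite{Rich} asked whether a Boolean relation can have a fractional exponent. Brakensiek, Conlon, Guruswami, He, Nie, Sankar and Yu~\cite{LDC} showed that Boolean exponents need not be integers. Their tightest example has non-redundancy between $\Omega(n^{11/5})$ and $n^{13/5}\log^{O(1)}n$. We give examples with matching bounds, including one with exponent below $2$.

\begin{theorem}\label{thm:boolean}
For every integer $p\ge2$, some Boolean relation has non-redundancy $\Theta_p(n^{p/2})$.
\end{theorem}

\subsection{Technical Highlights}

The proof of Theorem~\ref{thm:main} has three steps.

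\paragraph{Keys.}
In the direct product relations of~\cite{Rich}, a constraint behaves like a tuple of hidden values, and each of its variables sees some of these values. The exponent is then a fractional covering number, which is rational. We keep this encoding, and also the use of connected components and entropy in its analysis~\cite[Appendix A.2]{Rich}. The new ingredient is a family of \emph{keys}: sets of hidden values each of which must determine the whole tuple. The exponent now depends on the largest possible ratio between the entropy of the smallest key and that of the largest visible set. Entropy programs of this type are familiar from size bounds for database queries~\cite{GLVV,GT,ANS}. Enforcing the keys could create additional non-redundancy. We prevent this by using two copies of the tuple, so that each copy is fully visible to some variable.

\paragraph{Inequalities with signs.}
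Next we convert a tight information inequality of slope $\beta$, with $L$ terms of either sign, into such a program with value $1+(p+\beta)/q$. Here $p$ and $q$ are arbitrary integers that are large compared with $L$. The integers supply the leading digits of the desired value, and $\beta$ supplies the remaining digits.

\paragraph{Machines.}
Finally, we build an inequality whose slope is the acceptance probability of a probabilistic Turing machine. We list finitely many dependence and independence conditions, and let $\eps$ be the total amount by which they fail. A Markov chain of copies of the random variables plays the role of the tape. It assigns an entropy $\rho(c)$ to every configuration $c$, and $\rho(c)$ is at most the average of $\rho$ over the two successors of $c$, plus $O(|c|\eps)$.

The error must be at most a \emph{fixed} multiple of $\eps$, although the computations are arbitrarily long. This holds because the error at $c$ is weighted by the expected number of visits to $c$. The same weighting controls the rounding errors in the extremal examples, which is why we lose only a constant factor.

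Several ideas in this step have precedents. Conditionally independent copies were introduced by Zhang and Yeung~\cite{ZY} and iterated by Mat\'u\v s~\cite{Mat}. Encodings of algebraic maps by dependencies, in the tradition of von Staudt, underlie the undecidability theorems for entropy of Li~\cite{Li}, K\"uhne and Yashfe~\cite{KY}, and Yashfe~\cite{Yas}. The last of these covers limits of entropy functions and is the closest relative of Theorem~\ref{thm:undecidable}. Turing machines have also been embedded in entropies of subshifts~\cite{HM}, in von Neumann dimensions~\cite{Gra}, and in Tur\'an problems~\cite{LL}. Our proofs do not rely on these results.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:keys}, \ref{sec:cert} and~\ref{sec:machines} carry out the three steps. Section~\ref{sec:main} combines them to prove Theorems~\ref{thm:main} and~\ref{thm:undecidable}. Section~\ref{sec:boolean} proves Theorem~\ref{thm:boolean}, and Section~\ref{sec:concl} lists open problems. Theorem~\ref{thm:kernel} is proved in Appendix~\ref{app:kernel}.

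\section{Preliminaries}\label{sec:prelim}

\subsection{Non-redundancy}

Let $R\subseteq D^r$ with $D$ finite. An instance of $\CSP(R)$ consists of a set $X$ of variables and a set $Y\subseteq X^r$ of clauses. An assignment $\sigma:X\to D$ satisfies $y\in Y$ if $\sigma(y)\in R$. It is a \emph{witness} for $y$ if $y$ is the only clause that it violates. The instance is \emph{non-redundant} if every clause has a witness. The maximum of $|Y|$ over non-redundant instances with $|X|=n$ is $\NRD(R,n)$.

\subsection{Entropy}

Logarithms are in base $2$, and random variables take finitely many values. Let $A$ be a finite set, whose elements we call \emph{atoms}. An \emph{entropy function} on $A$ is a function
\[
h(F)=H(\xi_F\mid\zeta),\qquad F\subseteq A,
\]
where $(\xi_a)_{a\in A}$ and $\zeta$ are jointly distributed and $\xi_F=(\xi_a)_{a\in F}$. We write $h(F\mid G)=h(F\cup G)-h(G)$, and we often denote unions by commas. Since $\zeta$ is arbitrary, the class of entropy functions is closed under conditioning and under finite averages. We use the basic Shannon inequalities freely, in particular
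\begin{equation}\label{eq:triangle}
h(F\mid G)\le h(F\mid G')+h(G'\mid G).
\end{equation}

A \emph{linear model} on $A$ is a family $(\xi_a)_{a\in A}$ of linear maps on a finite vector space over $\F_2$. Evaluating them at a uniformly random vector gives the entropy function $h(F)=\operatorname{rank}\xi_F$. In a linear model, $h(G'\mid G)=0$ if and only if $\xi_{G'}$ vanishes wherever $\xi_G$ does.

\section{From Key Systems to Non-redundancy}\label{sec:keys}

We first describe the entropy programs that our relations simulate.

\begin{definition}\label{def:key}
A \emph{key system} consists of a finite set $A$ and two nonempty families $\cV,\cK\subseteq2^A$, whose members are called \emph{views} and \emph{keys}. It has \emph{value} $\alpha\ge1$ if both of the following hold.
\begin{enumerate}
\item[(K1)] Every entropy function $h$ on $A$ satisfies $\min_{B\in\cK}h(B)\le\alpha\max_{F\in\cV}h(F)$.
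\item[(K2)] For some integer $T\ge1$ and every integer $N\ge1$, there is a linear model with $h(F)\le TN$ for all views $F$ and $h(B)\ge\alpha TN-O(1)$ for all keys $B$.
\end{enumerate}
\end{definition}

Here and below, $O(1)$ is independent of $N$. By (K2), all keys are nonempty.

\begin{theorem}\label{thm:keys}
Suppose that some key system has value $\alpha$, and let $k\ge0$ be an integer. Then there is a finite relation $R$ with $\NRD(R,n)=\Theta(n^s)$, where $s=k+\frac{2\alpha}{\alpha+1}$.
\end{theorem}

\subsection{Defining the Relation}

Let $A^+=A^1\sqcup A^2\sqcup[k]$, where $A^1$ and $A^2$ are copies of $A$. For $F\subseteq A$, write $F^1$ and $F^2$ for its copies. A set $M\subseteq A^+$ is \emph{closed in copy $b$} if it contains $A^b$ or contains no $B^b$ with $B\in\cK$. It is \emph{closed} if it is closed in both copies. Put
\[
\cG=\{F^1\cup A^2:F\in\cV\}\cup\{A^1\cup F^2:F\in\cV\}\cup\{\{i\}:i\in[k]\}.
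\]
These sets cover $A^+$. Our relations have domain $D=2^{A^+}$ and coordinates indexed by $\cG$:
\[
S=\{(M\cap G)_{G\in\cG}:M\text{ closed}\},\qquad
R=\{(M\cap G)_{G\in\cG}:M\text{ closed},\ M\ne A^+\}.
\]
A tuple of $S$ determines $M$, which we call its \emph{pattern}. In the terminology of~\cite{Rich}, $S$ is a scaffolding for $R$.

\subsection{Lower Bound}

Let $\cY$ be a finite set of tuples indexed by $A^+$. We call $\cY$ \emph{admissible} if the agreement set $\{a:y_a=y'_a\}$ is closed for all $y,y'\in\cY$. Its \emph{width} is the largest size of a projection $\cY|_G$ with $G\in\cG$.

\begin{lemma}\label{lem:lower}
For all large $w$ there is an admissible set of width at most $w$ and size $\Omega(w^s)$. Consequently, $\NRD(R,n)=\Omega(n^s)$.
\end{lemma}

\begin{proof}
Take the largest $N$ with $2^{(1+\alpha)TN}\le w$, and the linear model given by (K2). Choose vectors greedily so that no two agree under $\xi_B$ for any key $B$. Each choice excludes at most a fraction $\sum_B2^{-h(B)}$ of the space. We can therefore choose $\Omega(2^{\alpha TN})$ vectors, and we keep at most $2^{\alpha TN}$ of them. Let $\cE$ be the set of their images under $\xi_A$, and put $\cY=\cE\times\cE\times[w]^k$.

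Two members of $\cE$ that agree on a key are equal, so $\cY$ is admissible. Its width is at most $\max(2^{TN}|\cE|,w)=w$. Its size is $|\cE|^2w^k=\Omega(w^s)$.

Now take a variable $(G,v)$ for each $G\in\cG$ and $v\in\cY|_G$, and a clause $((G,y|_G))_{G\in\cG}$ for each $y\in\cY$. There are at most $|\cG|w$ variables and exactly $|\cY|$ clauses. For $e\in\cY$ define
\begin{equation}\label{eq:witness}
\sigma_e(G,v)=\{a\in G:v_a=e_a\}.
\end{equation}
Under $\sigma_e$, the pattern of the clause of $y$ is the agreement set of $y$ and $e$. This set is closed, and it equals $A^+$ exactly when $y=e$. So $\sigma_e$ is a witness for the clause of $e$. Taking $w=\lfloor n/|\cG|\rfloor$ completes the proof.
\end{proof}

\subsection{Upper Bound}

We prove the upper bound in an algorithmic form, which is reused in Appendix~\ref{app:kernel}.

\begin{lemma}\label{lem:upper}
Given an instance $(X,Y)$ of $\CSP(R)$ on $n$ variables, one can find in polynomial time a subset of at most $n^s+|D|n$ clauses with the same satisfying assignments. Consequently, $\NRD(R,n)\le n^s+|D|n$.
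\end{lemma}

\begin{proof}
\emph{Step 1: the scaffolding.} A tuple $(d_G)_{G\in\cG}$ lies in $S$ if and only if
\begin{itemize}
\item each $d_G$ is a subset of $G$, and is closed in copy $b$ whenever $A^b\subseteq G$; and
\item for each $a\in G\cap G'$, we have $a\in d_G$ if and only if $a\in d_{G'}$.
\end{itemize}
Thus the statement $\sigma(y)\in S$ is a system of homogeneous linear equations over $\Q$ in the $|D|n$ indicators $\mathbf1[\sigma(x)=d]$. By Gaussian elimination we find $Y_0\subseteq Y$, of size at most $|D|n$, whose equations span those of all clauses. Every assignment satisfying $Y_0$ maps all of $Y$ into $S$.

\emph{Step 2: the remaining clauses.} For $a\in A^+$, form a graph on $Y$ by joining $y$ and $y'$ if $y_G=y'_G$ for some $G\ni a$. Let $\xi_a(y)$ be the component of $y$. For $G\in\cG$, the tuple $\xi_G(y)$ depends only on the variable $y_G$, so it takes at most $n$ values. Say that $y$ and $y'$ \emph{collide} if, for some key $B$, the tuples $\xi(y)$ and $\xi(y')$ agree on $B^1\cup A^2\cup[k]$ or on $A^1\cup B^2\cup[k]$. Let $Y_1$ be a maximal set of pairwise non-colliding clauses.

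Suppose that $\sigma$ satisfies $Y_0\cup Y_1$. Every clause $y$ then has a closed pattern $M(y)$, and whether $a\in M(y)$ depends only on $\xi_a(y)$. If $\sigma$ violated $y$, we would have $M(y)=A^+$. By maximality $y$ collides with some $y'\in Y_1$, and closedness would force $M(y')=A^+$. This is a contradiction, so $\sigma$ satisfies $Y$.

\emph{Step 3: counting.} We may assume $Y\neq\emptyset$. Choose $y$ uniformly from $Y_1$, and let $h(F)=H(\xi_F(y)\mid\xi_{[k]}(y))$. Put $\lambda=\log n$ and $\theta=h(A^1\cup A^2)$. Since $\xi(y)$ determines $y$, we have $\log|Y_1|\le\theta+k\lambda$. For every key $B$ and every view $F$,
\[
h(B^1\mid A^2)=\theta-h(A^2),\qquad h(F^1\mid A^2)\le\lambda-h(A^2).
\]
Applying (K1) to $F\mapsto h(F^1\mid A^2)$ gives $\theta+(\alpha-1)h(A^2)\le\alpha\lambda$. The same holds with $A^1$ in place of $A^2$. Adding the two and using $h(A^1)+h(A^2)\ge\theta$, we get $(\alpha+1)\theta\le2\alpha\lambda$. Hence $|Y_1|\le n^s$.
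\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} together prove Theorem~\ref{thm:keys}.

\section{From Information Inequalities to Key Systems}\label{sec:cert}

Condition (K1) compares one joint entropy with another. In this section we show that it can simulate an inequality with many terms.

\begin{definition}\label{def:cert}
A \emph{certificate of length $L\ge1$} for a real $\beta\ge0$ consists of a finite set $A$ and two linear forms
\[
\Gamma_j(h)=\sum_{i=1}^L\bigl(h(B_{j,i})-h(F_i)\bigr),\qquad j=1,2,
\]
with $B_{j,i},F_i\subseteq A$, such that both of the following hold.
\begin{enumerate}
\item[(C1)] Every entropy function $h$ on $A$ satisfies $\min_j\Gamma_j(h)\le\beta h(A)$.
\item[(C2)] For some integer $T\ge1$ and every integer $N\ge1$, there is a linear model with $h(A)=TN$ and $\min_j\Gamma_j(h)\ge\beta TN-O(1)$.
\end{enumerate}
\end{definition}

Any two integer forms whose coefficients have total absolute value at most $L$ can be written in this shape: add and subtract the negative terms of each form in the other, and pad with empty sets. Also, (C2) forces $\beta\le L$, because $\Gamma_j(h)\le Lh(A)$.

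\begin{theorem}\label{thm:cert}
Suppose that $\beta$ has a certificate of length $L$. For all integers $q\ge2L$ and $p\ge6L$, there is a key system of value $1+(p+\beta)/q$.
\end{theorem}

\begin{proof}
The atoms are $A\times[q+p]$, which we regard as $q+p$ blocks, and one further atom $Z$. Given a permutation $\omega$ of $[q+p]$, write $F\langle t\rangle=F\times\{\omega(t)\}$ and $A_{\le t}=A\langle1\rangle\cup\dots\cup A\langle t\rangle$. Let $u=q-L$. For every $\omega$ we include the two views
\[
A_{\le q}\qquad\text{and}\qquad\{Z\}\cup A_{\le u}\cup\bigcup_{i=1}^LF_i\langle u+i\rangle,
\]
and the two keys
\[
\{Z\}\cup A_{\le u+p}\cup\bigcup_{i=1}^LB_{j,i}\langle u+p+i\rangle,\qquad j=1,2.
\]

\emph{Proof of (K2).} Place independent copies of the model $h$ from (C2) on the blocks. Let $Z$ be independent of them, with rank $LTN-\sum_ih(F_i)\ge0$. Every view has rank $qTN$. A key of type $j$ has rank $(q+p)TN+\Gamma_j(h)\ge(q+p+\beta)TN-O(1)$.

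\emph{Proof of (K1).} Let $h$ be an entropy function on the new atoms, and let $\lambda$ be its maximum over the views. Expectations are over a uniformly random $\omega$. Define
\[
\psi_t=\E\,h(A\langle t\rangle\mid Z,A_{\le t-1}),\qquad\Delta=\psi_{u+1}-\psi_q.
\]
The sequence $\psi_t$ is nonincreasing, by symmetry and because conditioning reduces entropy. In particular $\Delta\ge0$. The views of the first kind give
\begin{equation}\label{eq:view1}
\lambda\ge\psi_1+\dots+\psi_q\ge q\psi_q+u\Delta.
\end{equation}

Put $C=\{Z\}\cup A_{\le u}$ and $g(F)=\E\,h(F\langle t\rangle\mid C)$, which is the same for all $t>u$. Then $g$ is an entropy function on $A$, and $g(A)=\psi_q+\Delta$. By (C1), we can fix $j$ with $\Gamma_j(g)\le\beta(\psi_q+\Delta)$.

Given $C$, the mutual information between $F_i\langle u+i\rangle$ and $A_{\le u+i-1}$ is at most that between $A\langle u+i\rangle$ and $A_{\le u+i-1}$. The latter has expectation $\psi_{u+1}-\psi_{u+i}\le\Delta$. So the chain rule, applied to the views of the second kind, gives
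\begin{equation}\label{eq:view2}
\lambda\ge\E\,h(C)+\sum_{i=1}^Lg(F_i)-L\Delta.
\end{equation}

At most $L$ of the numbers $\psi_{u+1},\dots,\psi_{u+p}$ exceed $\psi_q$, each by at most $\Delta$. Hence, by~\eqref{eq:view2}, the expected entropy of the key of type $j$ is at most
\begin{align*}
\E\,h(C)+\sum_{t=u+1}^{u+p}\psi_t+\sum_{i=1}^Lg(B_{j,i})
&\le\lambda+p\psi_q+2L\Delta+\Gamma_j(g)\\
&\le\lambda+(p+\beta)\psi_q+3L\Delta.
\end{align*}
Since $u\ge q/2$ and $p\ge6L$, we have $3L\le(p+\beta)u/q$. By~\eqref{eq:view1}, the last expression is therefore at most $\lambda+(p+\beta)\lambda/q$. Some key has at most this entropy.
\end{proof}

\section{Information Inequalities from Turing Machines}\label{sec:machines}

We now construct certificates. After fixing a machine model, we define an inequality, show that it is nearly tight, and then show that it is valid.

\subsection{Machines and Their Cost}

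A \emph{machine} is a Turing machine with one tape, with cells $0,1,2,\dots$. In each step it tosses a fair coin, which it may ignore, and moves its head by at most one cell. Its set $\Sigma$ of \emph{letters} consists of the tape symbols and the pairs (state, tape symbol). The pairs are called \emph{head letters}. A configuration is a sequence $c=c_0c_1\cdots$ of letters with exactly one head letter. Configurations and head letters are \emph{running}, \emph{accepting} or \emph{rejecting} according to their state.

The machine starts in a fixed configuration $\cin$, and it can accept only in one fixed configuration $\cacc$. Let $\cC$ consist of $\cacc$ and all configurations reachable from $\cin$. We adopt the following conventions for $c\in\cC$.
\begin{itemize}
\item The letter $c_0$ is a marker $\lm$ that occurs nowhere else.
\item The letters other than the blank $\bl$ form a prefix $c_0\cdots c_{|c|-1}$. In particular $|c|\ge2$.
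\item We have $|\cin|=|\cacc|=2$.
\end{itemize}

Let $f_jc$ be the successor of a running configuration $c$ when the coin shows $j\in\{0,1\}$. The lengths of $c$ and $f_jc$ differ by at most one. There are maps $f_j:\Sigma^3\to\Sigma$ with $(f_jc)_{t+1}=f_j(c_t,c_{t+1},c_{t+2})$ for all $t\ge0$. Also, $c$ can be recovered from $f_jc$ together with the position and the value of the head letter of $c$, since a step changes no tape symbol elsewhere.

Let $\nu(c)$ be the expected number of visits to $c$, and let $\mu(c)$ be the probability of accepting when started from $c$. Put $\mu=\mu(\cin)$. For an integer $K$, the machine has \emph{cost at most $K$} if
\[
|\Sigma|+\sum_{c\in\cC}\bigl(\nu(c)+\mu(c)\bigr)|c|\le K.
\]

\begin{theorem}\label{thm:machine}
If a machine has cost at most $K$, then its acceptance probability $\mu$ has a certificate of length $O(K^5)$, with an absolute implied constant. The certificate can be computed from the machine and $K$.
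\end{theorem}

Fix such a machine for the rest of this section. We use the following fact twice.

\begin{observation}\label{obs:walk}
Let $\varphi:\cC\to\mathbb R$ be bounded, and let $\delta\ge0$. Suppose that $\varphi(c)\le\frac12(\varphi(f_0c)+\varphi(f_1c))+\delta|c|$ for running $c$, and $\varphi(c)\le\delta|c|$ for rejecting $c$. Then $\varphi(\cin)\le\mu\,\varphi(\cacc)+\delta K$.
\end{observation}

\begin{proof}
Let $c(t)$ be the configuration after $t$ steps, frozen once the machine halts. Summing the hypothesis along the run gives $\varphi(\cin)\le\E\,\varphi(c(t))+\delta\sum_{c\text{ running}}\nu(c)|c|$. The machine halts almost surely, since $\sum_c\nu(c)<\infty$. As $t\to\infty$, the expectation therefore tends to $\mu\,\varphi(\cacc)+\sum_{c\text{ rejecting}}\nu(c)\varphi(c)$.
\end{proof}

\subsection{Defining the Inequality}

The \emph{observables} are the symbols $X_i$, $W_i$ and $P_{i,a}$, for $i\in\Z/4\Z$ and $a\in\Sigma$. For each observable $\Psi$ we take atoms $\Psi^0,\Psi^1,\Psi^2$, which together form a set $A_0$. We also take atoms $\widetilde\Psi^0,\widetilde\Psi^1$, which together form a set $\widetilde A$. With three further atoms, put
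\[
A=A_0\cup\widetilde A\cup\{U,V,J\}.
\]
Informally, $X_0,\dots,X_3$ are four collections of tapes, and a superscript is an offset along the tape. The observable $P_{i,a}$ tests for the letter $a$. The observable $W_i$ ties collections $i$ and $i+1$ to collections $i+2$ and $i+3$ by one step of the machine.

Abbreviate the pair $P^t_{i,a},P^t_{i+1,a}$ by $Q^t_{i,a}$. The \emph{local rules} are the following, for all $i$ and all letters meeting the stated conditions.
\begin{enumerate}
\item[(D1)] $X_i^0\to X_i^1$ and $X_i^0\to P^0_{i,a}$.
\item[(D2)] $P^0_{i,\bl}\to P^1_{i,\bl}$.
\item[(D3)] $X_i^1,P^0_{i,a}\to X_i^0$, if $a\ne\bl$.
\item[(D4)] $W_i^0,Q^0_{i,a}\to W_i^1$, if $a\ne\bl$.
\item[(D5)] $W_i^0,Q^0_{i,\lm}\to Q^0_{i+2,\lm}$.
\item[(D6)] $W_i^0,Q^0_{i,a},Q^1_{i,a'},Q^2_{i,a''}\to P^1_{i+2,f_0(a,a',a'')},P^1_{i+3,f_1(a,a',a'')}$, if $a\ne\bl$ or $a=a'=a''=\bl$.
\item[(D7)] $W_i^0,Q^0_{i,a},X^0_{i+2},X^0_{i+3}\to X_i^0,X^0_{i+1}$, if $a$ is a running head letter.
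\item[(D8)] $P^0_{i,a}\to X_i^0$, if $a$ is a rejecting head letter.
\end{enumerate}
The \emph{linking rules} are, for every observable $\Psi$ and $t\in\{0,1\}$,
\[
V,\Psi^{t+1}\to\widetilde\Psi^t,\qquad V,\widetilde\Psi^t\to\Psi^{t+1},\qquad
U,\Psi^t\to\widetilde\Psi^t,\qquad U,\widetilde\Psi^t\to\Psi^t.
\]
The \emph{defect} $\eps(h)$ is the sum of $h(G'\mid G)$ over all rules $G\to G'$, plus the six terms
\begin{gather}
h(V)-h(V\mid A_0),\qquad h(U)-h(U\mid\widetilde A),\label{eq:ind1}\\
h(X_i^0)+h(X^0_{i+1})+h(W_i^0)-h(X_i^0,X^0_{i+1},W_i^0)\qquad(i\in\Z/4\Z).\label{eq:ind2}
\end{gather}
Every summand is nonnegative on entropy functions. Finally, for $c\in\{\cin,\cacc\}$, define
\[
r_c(h)=\sum_{i\in\Z/4\Z}h\bigl(X_i^0\mid P^0_{i,c_0},P^1_{i,c_1},P^2_{i,c_2}\bigr).
\]
We write $r_{\mathrm{in}}$ and $r_{\mathrm{acc}}$ for these two forms.

\begin{proposition}\label{prop:complete}
For every $N\ge1$ there is a linear model on $A$ with $\eps(h)=0$, $h(A)=16KN$, $r_{\mathrm{acc}}(h)=4N$ and $r_{\mathrm{in}}(h)\ge4\mu N-4K$.
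\end{proposition}

\begin{proposition}\label{prop:sound}
There is an absolute integer constant $C_0$ such that every entropy function $h$ on $A$ satisfies $r_{\mathrm{in}}(h)\le\mu\,r_{\mathrm{acc}}(h)+C_0K\eps(h)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:machine}, assuming the two propositions]
Put
\[
\Gamma_1(h)=4K\bigl(r_{\mathrm{in}}(h)-C_0K\eps(h)\bigr),\qquad
\Gamma_2(h)=\Gamma_1(h)+h(A)-4Kr_{\mathrm{acc}}(h).
\]
Proposition~\ref{prop:sound} gives $(1-\mu)\Gamma_1(h)+\mu\Gamma_2(h)\le\mu h(A)$, which implies (C1). In the models of Proposition~\ref{prop:complete}, we have $\Gamma_1(h)=\Gamma_2(h)\ge\mu\cdot16KN-16K^2$. This is (C2) with $T=16K$. There are $O(|\Sigma|^3)=O(K^3)$ rules, so the coefficients have total absolute value $O(K^5)$.
\end{proof}

\subsection{The Linear Models}

The model contains about $N\mu(c)$ copies of each configuration $c$, with one basis vector per cell.

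\begin{proof}[Proof of Proposition~\ref{prop:complete}]
\emph{Multiplicities.} We need a function $m:\cC\to\Z_{\ge0}$ with $m(\cacc)=N$, with $m(c)\le N\mu(c)$ for all $c$, and with
\begin{equation}\label{eq:mult}
m(c)=\Bigl\lfloor\tfrac12\bigl(m(f_0c)+m(f_1c)\bigr)\Bigr\rfloor\qquad\text{for all running }c.
\end{equation}
Start with the value $N$ at $\cacc$ and $0$ elsewhere, and apply~\eqref{eq:mult} repeatedly as a simultaneous update. The values never decrease and never exceed $N\mu(c)$, so they converge to such a function. Observation~\ref{obs:walk}, with $\varphi=-m$ and $\delta=1$, gives $m(\cin)\ge\mu N-K$.

\emph{The space.} Let $E$ be the $\F_2$-vector space with basis
\[
\langle c,k,t\rangle,\qquad c\in\cC,\quad k\in[m(c)],\quad0\le t\le|c|+1.
\]
For $t>|c|+1$ we interpret $\langle c,k,t\rangle$ as $0$. We have $\dim E\le2N\sum_c\mu(c)|c|\le2KN$. Let $E_a$ be the span of the basis vectors with $c_t=a$. Define the linear shift $z$ by $z\langle c,k,t\rangle=\langle c,k,t+1\rangle$. It acts coordinatewise on powers of $E$.

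Next we define a linear map $\phi:E^2\to E^2$ that performs one step. A subscript $0$ or $1$ indicates the summand of $E^2$. For each running $c$, equation~\eqref{eq:mult} lets us fix an injection
\[
\iota_c:\{0,1\}\times[m(c)]\to\{(j,k'):j\in\{0,1\},\ k'\in[m(f_jc)]\}.
\]
If $\iota_c(b,k)=(j,k')$, put $\phi\langle c,k,t\rangle_b=\langle f_jc,k',t\rangle_j$ for $0\le t\le|c|+1$. On the basis vectors belonging to $\cacc$, put $\phi=0$. Rejecting configurations have no basis vectors.

\emph{The atoms.} For $x=(x_i)_{i\in\Z/4\Z}\in E^4$, let
\[
X_i(x)=x_i,\qquad P_{i,a}(x)=x_i\bmod E_a,\qquad W_i(x)=(x_{i+2},x_{i+3})-\phi(x_i,x_{i+1}).
\]
The underlying space of the model consists of the triples $(x,\tilde x,w)\in E^4\times E^4\times\F_2^{16KN-8\dim E}$. The atoms are
\[
\Psi^t=\Psi(z^tx),\qquad\widetilde\Psi^t=\Psi(z^t\tilde x),\qquad U=\tilde x-x,\qquad V=\tilde x-zx,\qquad J=w.
\]
Clearly $h(A)=16KN$.

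\emph{The defect vanishes.} The linking rules hold because $\widetilde\Psi^t-\Psi^{t+1}=\Psi(z^tV)$ and $\widetilde\Psi^t-\Psi^t=\Psi(z^tU)$. The terms~\eqref{eq:ind1} vanish because $V$ is independent of $x$ and $U$ is independent of $\tilde x$. The terms~\eqref{eq:ind2} vanish because $(x_i,x_{i+1},W_i(x))$ is uniform on $E^4$.

For each local rule, we assume that its left side is zero and check that its right side is zero. Put $u=(x_i,x_{i+1})$. Then $Q^t_{i,a}=0$ means $z^tu\in E_a^2$, and $W_i^0=0$ means $(x_{i+2},x_{i+3})=\phi u$. We use the following fact:
\begin{equation}\label{eq:inject}
\text{for $a\ne\bl$, each of $z$ and $z^2$ maps the basis vectors of $E_a$ to distinct basis vectors.}
\end{equation}
\begin{itemize}
\item Rule (D1) is immediate. Rule (D2) says $zE_\bl\subseteq E_\bl$, and (D3) follows from~\eqref{eq:inject}.
\item Rule (D4) says that $\phi z=z\phi$ on $E_a^2$. This holds on each basis vector with $t<|c|$.
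\item Rule (D5) says $\phi E_\lm^2\subseteq E_\lm^2$. This holds because $\phi$ preserves $t$.
\item For (D6), each basis vector $\langle c,k,t\rangle_b$ occurring in $u$ has $(c_t,c_{t+1},c_{t+2})=(a,a',a'')$. This follows from~\eqref{eq:inject} if $a\ne\bl$, and it is automatic if $a=a'=a''=\bl$. The map $z\phi$ sends this vector to zero, or to a vector $\langle f_jc,k',t+1\rangle_j$ whose letter is $f_j(a,a',a'')$.
\item Rule (D7) says that $\phi$ is injective on $E_a^2$. A basis vector $\langle c,k,t\rangle_b$ of this space has $t<|c|$, so its image $\langle f_jc,k',t\rangle_j$ is a basis vector. From $f_jc$, $t$ and $a$ we recover $c$. We then recover $(b,k)$ because $\iota_c$ is injective.
\item Rule (D8) holds because $E_a=0$.
\end{itemize}

Finally, let $c\in\{\cin,\cacc\}$. Each summand of $r_c(h)$ is the dimension of $\{v\in E_\lm:zv\in E_{c_1},\ z^2v\in E_\bl\}$. By~\eqref{eq:inject}, this space is spanned by the vectors $\langle c,k,0\rangle$. Hence $r_c(h)=4m(c)$.
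\end{proof}

\subsection{Validity of the Inequality}

We now prove Proposition~\ref{prop:sound}. The inequality is linear in $h$. By averaging over the values of $\zeta$, we may therefore assume that $h(F)=H(\xi_F)$ for a random tuple $\xi$. Write $\eps=\eps(h)$. All implied constants in this subsection are absolute.

Form a Markov chain $\xi^{(0)},\eta^{(0)},\xi^{(1)},\eta^{(1)},\dots$ of tuples, each distributed as $\xi$. To get $\eta^{(t)}$ from $\xi^{(t)}$, keep the coordinates in $\widetilde A$ and resample the others from their conditional distribution. To get $\xi^{(t+1)}$ from $\eta^{(t)}$, keep the coordinates in $A_0$ and resample the others.

We call $\xi_V^{(0)},\eta_U^{(0)},\xi_V^{(1)},\eta_U^{(1)},\dots$ the \emph{labels}, and we write $H_n$ for entropy conditioned on the first $2n$ labels. For an observable $\Psi$, let $\Psi[t]$ be the coordinate $\Psi^0$ of $\xi^{(t)}$. For $G\subseteq A_0$, let $G[t]$ be the tuple of all $\Psi[t+k]$ with $\Psi^k\in G$. The next lemma says that further labels reveal little about the past, and that the local rules nearly hold at every position.

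\begin{lemma}\label{lem:chain}
The following hold.
\begin{enumerate}
\item[(a)] Let $n'\le n$, and let $\gamma$ be a tuple of $A_0$-coordinates of $\xi^{(0)},\dots,\xi^{(n')}$. Then $0\le H_{n'}(\gamma)-H_n(\gamma)\le2n\eps$.
\item[(b)] Let $G\subseteq A_0$ and $t+2\le n$. Then $H_n(G[t]\mid\xi_G^{(t)})$ and $H_n(\xi_G^{(t)}\mid G[t])$ are at most $4|G|\eps$.
\item[(c)] Let $G\to G'$ be a local rule and $t+2\le n$. Then $H_n(G'[t]\mid G[t])=O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the chain rule, the difference is a sum of $2(n-n')$ terms, one for each additional label. Each term is at most the mutual information between that label and the pair ($\gamma$, all earlier labels). For $t\ge n'$, the label $\xi_V^{(t)}$ is conditionally independent of this pair given $\xi_{A_0}^{(t)}$. So its term is at most $I(\xi_V;\xi_{A_0})\le\eps$, by~\eqref{eq:ind1}. In the same way, the term of $\eta_U^{(t)}$ is at most $I(\xi_U;\xi_{\widetilde A})\le\eps$.

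(b) For $k\in\{1,2\}$ and $t'<n$, consider the three variables
\[
\xi^{(t')}_{\Psi^k},\qquad
\xi^{(t')}_{\widetilde\Psi^{k-1}}=\eta^{(t')}_{\widetilde\Psi^{k-1}},\qquad
\eta^{(t')}_{\Psi^{k-1}}=\xi^{(t'+1)}_{\Psi^{k-1}}.
\]
By the linking rules, each of them has $H_n$-entropy at most $\eps$ given a neighbor in this list. At most four such moves lead from $\xi^{(t)}_{\Psi^k}$ to $\Psi[t+k]$. Now use~\eqref{eq:triangle} and sum over the atoms of $G$.

(c) Pass from $G[t]$ to $\xi^{(t)}_G$, then to $\xi^{(t)}_{G'}$, and then to $G'[t]$, using~\eqref{eq:triangle}. The middle step costs at most $\eps$. The other two are bounded by (b), since a rule involves at most nine atoms.
\end{proof}

For $c\in\cC$, define
\[
\cP_i(c)=\bigl(P_{i,c_t}[t]\bigr)_{0\le t\le|c|},\qquad
\rho_i(c)=H_{|c|}\bigl(X_i[0]\mid\cP_i(c)\bigr),\qquad
\rho(c)=\sum_{i\in\Z/4\Z}\rho_i(c).
\]
Note that $0\le\rho(c)\le4h(A)$.

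\begin{lemma}\label{lem:step}
If $c$ is rejecting, then $\rho(c)=O(|c|\eps)$. If $c$ is running, then
\[
2\rho(c)\le\rho(f_0c)+\rho(f_1c)+O(|c|\eps).
\]
\end{lemma}

\begin{proof}
Let $n=|c|+3$, and let $\tau<|c|$ be the position of the head. Write $\lesssim$ for an inequality that holds up to an additive $O(|c|\eps)$. By Lemma~\ref{lem:chain}(a), we may use $H_n$ in the definitions of $\rho_i(c)$ and $\rho_i(f_jc)$, within this error.

Say that a tuple $\gamma$ \emph{yields} $\gamma'$ if $\gamma'$ can be derived from $\gamma$ by $O(|c|)$ applications of local rules at positions $t\le|c|+1$. In that case $H_n(\gamma'\mid\gamma)\lesssim0$, by Lemma~\ref{lem:chain}(c) and the chain rule.

Suppose that $c$ is rejecting. Then $\cP_i(c)$ yields $X_i[\tau]$ by (D8), and then $X_i[\tau-1],\dots,X_i[0]$ by (D3). So $\rho_i(c)\lesssim0$.

Now suppose that $c$ is running. Fix $i$ and put $\gamma=(\cP_i(c),\cP_{i+1}(c),W_i[0])$. We make two claims.
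\begin{enumerate}
\item[(i)] \emph{The tuple $\gamma$ yields $\cP_{i+2}(f_0c)$ and $\cP_{i+3}(f_1c)$.} Rule (D2) extends $\cP_i(c)$ and $\cP_{i+1}(c)$ by blanks up to position $|c|+2$. Rule (D4) gives $W_i[t]$ for all $t\le|c|$. Rule (D5) gives the entries at position $0$. Rule (D6), applied at $t=0,\dots,|c|$, gives the entries at positions $1,\dots,|c|+1$. This suffices because $|f_jc|\le|c|+1$.
\item[(ii)] \emph{The tuple $(\gamma,X_{i+2}[0],X_{i+3}[0])$ yields $X_i[0]$ and $X_{i+1}[0]$.} Rules (D1) and (D4) give $X_{i+2}[\tau]$, $X_{i+3}[\tau]$ and $W_i[\tau]$. Rule (D7) gives $X_i[\tau]$ and $X_{i+1}[\tau]$. Rule (D3) leads back to position $0$.
\end{enumerate}
Using (ii) and then (i), we obtain
\begin{equation}\label{eq:up}
H_n(X_i[0],X_{i+1}[0]\mid\gamma)\lesssim H_n(X_{i+2}[0],X_{i+3}[0]\mid\gamma)\lesssim\rho_{i+2}(f_0c)+\rho_{i+3}(f_1c).
\end{equation}

For a bound in the other direction, \eqref{eq:ind2} and Lemma~\ref{lem:chain}(a) with $n'=0$ give
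\[
H_n(X_i[0],X_{i+1}[0],\gamma)\ge H_n(X_i[0],X_{i+1}[0],W_i[0])\gtrsim H_n(X_i[0])+H_n(X_{i+1}[0])+H_n(W_i[0]).
\]
Also $H_n(\gamma)\le H_n(\cP_i(c))+H_n(\cP_{i+1}(c))+H_n(W_i[0])$. By (D1), $X_i[0]$ yields $\cP_i(c)$, so $H_n(X_i[0])-H_n(\cP_i(c))\gtrsim\rho_i(c)$. The same holds for $i+1$. Subtracting, we get
\begin{equation}\label{eq:down}
H_n(X_i[0],X_{i+1}[0]\mid\gamma)\gtrsim\rho_i(c)+\rho_{i+1}(c).
\end{equation}
Combine \eqref{eq:up} and~\eqref{eq:down}, and sum over $i\in\Z/4\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
Lemma~\ref{lem:step} and Observation~\ref{obs:walk} give $\rho(\cin)\le\mu\,\rho(\cacc)+O(K\eps)$. Let $c\in\{\cin,\cacc\}$, so that $|c|=2$. By Lemma~\ref{lem:chain}(b), we may replace $\cP_i(c)$ in $\rho_i(c)$ by the coordinates $P^0_{i,c_0},P^1_{i,c_1},P^2_{i,c_2}$ of $\xi^{(0)}$. By Lemma~\ref{lem:chain}(a), we may then replace $H_2$ by $H_0=H$. Each replacement changes the value by $O(\eps)$. Hence $|\rho(c)-r_c(h)|=O(\eps)$, and the proposition follows.
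\end{proof}

\section{Attaining Every Efficiently Computable Exponent}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to find a machine of small cost whose acceptance probability encodes the later digits of a given number.

\begin{lemma}\label{lem:alpha}
Every efficiently computable real $\alpha\ge1$ is the value of a key system.
\end{lemma}

\begin{proof}
For $\alpha=1$, take a single atom that is both the only view and the only key. Now let $\alpha>1$.

\emph{Digits.} Approximate $4^k\alpha$ within $1/2$, round to the nearest integer, and subtract $2$. In time $2^{o(k)}$ this produces an integer $a_k$ with $\beta_k:=4^k\alpha-a_k\in[1,3]$. The integers $d_k=a_k-4a_{k-1}=4\beta_{k-1}-\beta_k$ lie in $[1,11]$. By telescoping,
\[
\beta_\ell=\sum_{k\ge1}4^{-k}d_{\ell+k}\qquad\text{for every }\ell\ge1.
\]

\emph{The machine.} The machine $M_\ell$ works in rounds. At the start of a round, its tape holds only a unary counter $k\ge1$. It begins with $\mathrm{Up}(1)$.
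\begin{itemize}
\item $\mathrm{Up}(k)$: toss a coin, and go to $\mathrm{Up}(k+1)$ or to $\mathrm{Test}(k)$.
\item $\mathrm{Test}(k)$: compute $d_{\ell+k}$ and toss four coins. With probability $d_{\ell+k}/16$, erase the workspace and go to $\mathrm{Down}(k)$. Otherwise reject.
\item $\mathrm{Down}(k)$: toss a coin, and reject on one outcome. On the other, go to $\mathrm{Down}(k-1)$ if $k>1$, and erase the tape and accept if $k=1$.
\end{itemize}
All other coins are ignored. The number $\ell$ is stored in $O(\ell)$ states, which write it on the tape when it is needed. The rest of the program does not depend on $\ell$. The conventions of Section~\ref{sec:machines} are met by marking cell $1$, using a separate symbol for internal blanks, and erasing from right to left.

The round $\mathrm{Test}(k)$ is reached with probability $2^{-k}$, and $\mathrm{Down}(k)$ leads to acceptance with probability $2^{-k}$. So $M_\ell$ accepts with probability $\beta_\ell/16$.

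\emph{Its cost.} Every reachable configuration lies in some round, if we count the initialization as part of $\mathrm{Up}(1)$. A round with counter $k$ has at most $16$ possible executions, each using time and space $2^{o(\ell+k)}$. Its configurations, counted with multiplicity, therefore have total length $O(2^{(\ell+k)/5})$. The round is entered at most once, with probability at most $2^{1-k}$. From any of its configurations, the acceptance probability is also at most $2^{1-k}$. Hence the cost of $M_\ell$ is
\[
O(\ell)+\sum_{k\ge1}2^{-k}\,O\bigl(2^{(\ell+k)/5}\bigr)=O(2^{\ell/5}),
\]
with constants independent of $\ell$.

\emph{The key system.} Apply Theorem~\ref{thm:machine} and multiply both forms by $16$. This gives a certificate for $\beta_\ell$ of length $L=O(2^\ell)$. Put $q=4^\ell$ and $p=a_\ell-q\ge(\alpha-1)4^\ell-3$. For large $\ell$ we have $q\ge2L$ and $p\ge6L$. Theorem~\ref{thm:cert} then gives a key system of value $(a_\ell+\beta_\ell)/4^\ell=\alpha$.
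\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $s=k+s_0$ with an integer $k\ge0$ and $s_0\in[1,2)$. The number $\alpha=s_0/(2-s_0)\ge1$ is efficiently computable, and $2\alpha/(\alpha+1)=s_0$. Apply Lemma~\ref{lem:alpha} and Theorem~\ref{thm:keys}.
\end{proof}

\subsection{Computability of Exponents}

Theorem~\ref{thm:main} does not extend to all computable reals, by the following bound and diagonalization.

\begin{proposition}\label{prop:necessary}
If $\NRD(R,n)=\Theta(n^s)$ for a finite relation $R$, then $s$ can be approximated within $2^{-k}$ in time $2^{2^{2^{O(k)}}}$.
\end{proposition}

\begin{proof}
We have $\log\NRD(R,n)/\log n=s+O(1/\log n)$, so it suffices to evaluate $\NRD(R,n)$ for one suitable $n$ with $\log n=O(2^k)$. Exhaustive search over instances and assignments does this in time $2^{n^{O(1)}}$.
\end{proof}

Even for relations with exact power growth, however, the exponent cannot be compared effectively with a threshold.

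\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Let $M'$ be a deterministic Turing machine. Use the machine from Lemma~\ref{lem:alpha}, but replace $d_{\ell+k}$ by $1$ if $M'$ halts on the empty input within $k$ steps, and by $0$ otherwise. Its acceptance probability $\mu$ is positive if and only if $M'$ halts. A round with counter $k$ takes time bounded by a fixed polynomial in $k$ and the size of $M'$. So the same estimate as before gives a bound on the cost that is computable from $M'$.

Theorem~\ref{thm:machine} gives a certificate for $\mu$ of some length $L$. Theorem~\ref{thm:cert}, with $q=3L$ and $p=6L$, gives a key system of value $\alpha=3+\mu/(3L)$. Theorem~\ref{thm:keys} gives a relation with non-redundancy $\Theta(n^{2\alpha/(\alpha+1)})$. All three constructions are effective and do not require knowing $\mu$. The exponent is $3/2$ if $M'$ runs forever, and it is larger if $M'$ halts.
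\end{proof}

\section{Half-integral Exponents for Boolean Relations}\label{sec:boolean}

This section is independent of the previous ones. It combines the polynomial method for CSPs (see~\cite{CJP}) with the classical leading monomial argument of Macaulay.

Fix $p\ge2$. Let $S_p$ be the Boolean relation with coordinates $x_1,\dots,x_p$ and $b_{ij},c_{ij},d_{ij}$ for $1\le i<j\le p$, defined by the following equations over $\Q$:
\begin{equation}\label{eq:bool}
x_i-x_j=b_{ij}-c_{ij},\qquad d_{ij}=b_{ij}+c_{ij}.
\end{equation}
For Boolean values they say that $b_{ij}=x_i(1-x_j)$, $c_{ij}=(1-x_i)x_j$ and $d_{ij}=x_i\oplus x_j$. Let $S_p^*$ be $S_p$ without the tuple that has $x_1=\dots=x_p=1$.

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
We show that $\NRD(S_p^*,n)=\Theta_p(n^{p/2})$.

\emph{Lower bound.} Take variables $x_i(u)$, $b_{ij}(u,v)$, $c_{ij}(u,v)$ and $d_{ij}(u,v)$ for $u,v\in[t]$. For each $y\in[t]^p$, take the clause that uses $x_i(y_i)$ and the pair variables at $(y_i,y_j)$. Given $e\in[t]^p$, set $x_i(u)=\mathbf1[u=e_i]$ and extend this assignment by~\eqref{eq:bool}. It violates only the clause of $e$. We get $t^p$ non-redundant clauses on $O_p(t^2)$ variables.

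\emph{Upper bound.} Let $(X,Y)$ be non-redundant with $|X|=n$, and fix a witness for each clause. Let $W\subseteq\Q^X$ be the solution space of the equations~\eqref{eq:bool} of all clauses. If the witness of $y$ lies outside $W$, then some equation of $y$ is outside the span of the equations of the other clauses. This happens for at most $n$ clauses. Let $Y'$ be the set of remaining clauses.

Regard each variable as a linear form on $W$. To $y\in Y'$ associate the polynomial $y_1\cdots y_p$ on $W$, where $y_i$ is the variable in position $x_i$. It equals $1$ at the witness of $y$, and $0$ at the witnesses of the other clauses in $Y'$. So these polynomials span a space $\cP$ of dimension $|Y'|$, consisting of homogeneous polynomials of degree $p$. The equations~\eqref{eq:bool} imply
\[
2x_ix_j=x_i^2+x_j^2+d_{ij}^2-2b_{ij}^2-2c_{ij}^2.
\]
Hence every partial derivative of order $p-2$ of a member of $\cP$ lies in the span $\mathcal Q$ of the squares of the $n$ variables.

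Fix coordinates on $W$ and a monomial order. The nonzero members of $\cP$ have exactly $|Y'|$ leading monomials, and those of $\mathcal Q$ have at most $n$. Suppose that $f\in\cP$ has leading monomial $mm'$, where $\deg m=2$. Since the characteristic is zero, the derivative of $f$ with respect to $m'$ has leading monomial $m$. So every quadratic divisor of a leading monomial of $\cP$ is a leading monomial of $\mathcal Q$.

View the leading monomials of $\mathcal Q$ as a graph with at most $n$ edges and loops. The support of each leading monomial of $\cP$ is then a looped vertex or a clique on $j$ vertices, where $2\le j\le p$. By the Kruskal--Katona theorem, a graph with $n$ edges has $O_j(n^{j/2})$ cliques on $j$ vertices. Each support carries $O_p(1)$ monomials of degree $p$. Thus $|Y'|=O_p(n^{p/2})$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that exponents of non-redundancy need not be rational or even algebraic, and that every real number $s\ge1$ with a subexponential algorithm occurs. We close with three directions that remain open.

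\paragraph{Small arity.}
The arity of $R_s$ is very large. Our methods do not determine the exponents of the ternary relations discussed in~\cite{Rich}, including the candidate for $\log_23$. Does some ternary relation have an irrational exponent?

\paragraph{Small domains.}
Theorem~\ref{thm:boolean} relies on a quadratic identity, and we do not know an analogue for other denominators. Does some Boolean relation have non-redundancy $\Theta(n^{4/3})$, or an irrational exponent?

\paragraph{The exact set of exponents.}
There is a gap between the time bounds in Theorem~\ref{thm:main} and Proposition~\ref{prop:necessary}. Moreover, that proposition does not apply to growth rates $n^{s+o(1)}$. Can such an exponent $s$ be uncomputable?

\appendix

\section{Connections to Kernelization}\label{app:kernel}

We use the following criterion, which Dell and Marx extracted from work of Dell and van Melkebeek.

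\begin{lemma}[{\cite[Lemma 2.1]{DM}}]\label{lem:DM}
Let $\Pi$ be a parameterized problem, and let $d>0$. Suppose that a polynomial-time algorithm maps any $t$ instances of an NP-hard problem, each of size at most $\ell$, to one instance of $\Pi$ with parameter at most $t^{1/d+o(1)}\ell^{O(1)}$. Suppose also that the output is a yes-instance exactly when some input is. Then, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, the problem $\Pi$ with parameter $n$ has no kernel of size $O(n^{d-\delta})$ for any $\delta>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $R=R_s$, with the notation of Section~\ref{sec:keys}. Identify the Boolean values $0$ and $1$ with $\emptyset$ and $A^+$ in $D$. The language consists of $R$, the Boolean relation 1-in-3, and the binary relations
\[
\mathrm{BIT}_a=\{(M,\mathbf1[a\in M]):M\in D\},\qquad a\in A^+.
\]

\emph{Upper bound.} Lemma~\ref{lem:upper} reduces the $R$-clauses to an equivalent set of size $O(n^s)$. Every other constraint is a system of affine equations in the indicators $\mathbf1[\sigma(x)=M]$. Gaussian elimination reduces those constraints to an equivalent set of size $O(n)$.

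\emph{Lower bound.} Fix an admissible set $\cY$ of width at most $w$, and let $d=\log|\cY|/\log w$. By Lemma~\ref{lem:lower}, we can make $d$ exceed any given number below $s$. Regard $\cY^m$ as a set of tuples indexed by $A^+$, by grouping the $m$ entries at each atom. It has width at most $w^m$. It is admissible because intersections of closed sets are closed.

Suppose we are given $t$ instances of 3-SAT, encoded as bit strings of a common length $\ell$. Take the least $m\ge1$ with $|\cY|^m\ge t$. Index the instances by $\cY^m$, with repetitions if necessary.

Consider a Boolean circuit whose inputs are the name of an element $e\in\cY^m$, a string $u\in\{0,1\}^\ell$, and a truth assignment. It checks that the name is valid and that the assignment satisfies the formula encoded by $u$. We require this check to succeed. Each gate can be expressed by $O(1)$ variables and 1-in-3 constraints~\cite{Sch}.

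For each $(i,b)\in[\ell]\times\{0,1\}$, add a copy of the variables $(G,v)$ that the proof of Lemma~\ref{lem:lower} associates with $\cY^m$. Using further gates and the relations $\mathrm{BIT}_a$, force this copy to take the values $\sigma_e$ of~\eqref{eq:witness} if $u_i\ne b$, and the constant value $\emptyset$ if $u_i=b$. This needs $m^{O(1)}$ gates per variable. Finally, for each $y\in\cY^m$ and $i\in[\ell]$, add the $R$-clause of $y$ in the copy $(i,b)$, where $b$ is the $i$th bit of the instance indexed by $y$.

The empty pattern satisfies $R$, because keys are nonempty. So the clause just added is violated exactly when $y=e$ and $u_i\ne b$. The $R$-clauses therefore say precisely that $u$ is the instance indexed by $e$. Hence the output is satisfiable if and only if one of the inputs is.

The construction takes polynomial time and uses $w^m(\ell m)^{O(1)}=t^{1/d+o(1)}\ell^{O(1)}$ variables. An instance with $O(n^{d'})$ constraints can be written with $O(n^{d'}\log n)$ bits. So Lemma~\ref{lem:DM} shows that the kernelization exponent is at least $d$, and hence at least $s$.
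\end{proof}

\end{document}
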